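\documentclass[12pt,fleqn]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mydef}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fA}{\mathfrak A}
\newcommand{\cM}{\mathcal M}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\fin}{\mathit{fin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\growth}{\gamma\omega\!\sm\!\omega}
\newcommand{\er}{\mathbb R}
\newcommand{\qu}{\mathbb Q}

\title[Separability of remainders and projections onto $c_0$]
{Separability of remainders of $\omega$\\ and projections onto $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drygier and Plebanek proved that a compactification $\gamma\omega$ may have
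a separable remainder while the natural copy of $c_0$ is uncomplemented in
$C(\gamma\omega)$ and, assuming the continuum hypothesis, that it may have
a nonseparable remainder while that copy is complemented. We give short
proofs of both statements in ZFC, using neither measures nor transfinite
induction. In the first example a projection would force a given set of
reals to be Borel. In the second, the projection comes from iterated
averaging on a tree.

We also show that if $c_0$ is complemented and $C(\gamma\omega\sm\omega)$ is
a Grothendieck space, then the remainder is separable. This extends the
theorem of the same authors on the measure algebra.
\end{abstract}

\maketitle

\section{Introduction}

A closed subspace of a Banach space is \emph{complemented} when it is the
range of a bounded linear projection. Two classical theorems describe how
$c_0$ behaves in this respect. Sobczyk \cite{So41} proved that it is
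complemented in each separable space containing it, and Phillips
\cite{Ph40} proved that it is not complemented in $l_\infty$.

For a compactification $\gamma\omega$ of the countable discrete space
$\omega$, restricting functions to $\omega$ places $C(\gamma\omega)$ between
$c_0$ and $l_\infty$. This \emph{natural copy} of $c_0$ consists of the
functions vanishing on the remainder $\growth$. The following term comes
from Drygier and Plebanek \cite{DP}; later papers use the word \emph{tame}.

\begin{mydef}
A compactification $\gamma\omega$ is \emph{smooth} if $C(\gamma\omega)$
admits a bounded projection onto the natural copy of $c_0$.
\end{mydef}

The main theorem of \cite{DP} is that neither of the conditions
``$\gamma\omega$ is smooth'' and ``$\growth$ is separable'' implies the
other. Both examples are obtained there by recursions of length $\omega_1$.
The smooth one uses the continuum hypothesis to list the candidates for
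a countable dense set, and carries a sequence of measures through all the
stages. The non-smooth one lists sequences of measures and destroys them
one at a time.

Other constructions have appeared since. Borodulin-Nadzieja and Inamdar
\cite{BI} removed the continuum hypothesis, using Todor\v{c}evi\'c's algebras
of slaloms and forcing with the measure algebra. Borodulin-Nadzieja and
\.Zuchowski \cite{BZ} gave several nonseparable remainders carrying strictly
positive measures, among them a space which Bell \cite{Be80} had defined on
a finitely branching tree. Non-smooth compactifications whose remainders are
separable compact lines were found by Marciszewski and Plebanek
\cite[Section 8]{MP}, by a cardinality argument, and by Korpalski and
Plebanek \cite{KP}, from sets that cannot be covered by countably many
closed null sets.

After fixing notation in section \ref{sec:2}, we prove the following three
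statements in ZFC, one in each of sections \ref{sec:3}--\ref{sec:5}.

\begin{enumerate}
\item If $\gamma\omega$ is smooth and $C(\growth)$ is a Grothendieck space,
then $\growth$ is separable (Theorem \ref{3:1}).
\item Some smooth compactification has a nonseparable remainder
(Theorem \ref{4:1}).
\item Some first-countable compactification with a separable remainder is
not smooth (Theorem \ref{5:1}).
\end{enumerate}

Statements (2) and (3) form the main theorem, and for them only the proofs
are new. For (2) we take \emph{all} subsets of a tree whose boundary has
bounded degree. They visibly form an algebra, so there are no Boolean
combinations of generators to analyse. There are no measures to construct
either: the projection is $I-\lim_k M^k$, where $M$ averages over immediate
successors, and its existence follows by summing a geometric series.
For (3) we attach a compactification to each $Z\sub\er$ and recover $\chi_Z$
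from a projection as a limit of Borel functions. This one formula replaces
the enumeration, or counting, of sequences of measures.

Statement (1) contains the remaining principal result of \cite{DP}, that the
Stone space of the measure algebra is not the remainder of a smooth
compactification. Sections \ref{sec:3}, \ref{sec:4} and \ref{sec:5} can be
read independently, and none of them uses a result from the papers
discussed above.

\section{Preliminaries}\label{sec:2}

Compact spaces are Hausdorff and Banach spaces are real. We allow any
countably infinite set $D$ to play the role of $\omega$. We write $\fin$ for
the family of its finite subsets, and $A\sub^* B$ when $A\sm B$ is finite.

Let $\fA$ be a Boolean algebra with $\fin\sub\fA\sub P(D)$. Its Stone space
$K_\fA$ is a zerodimensional compactification of the discrete space $D$, and
the remainder $K_\fA^*$ consists of the ultrafilters on $\fA$ containing no
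finite set. Our proofs of (2) and (3) use three standard facts about it.

\begin{enumerate}[(a)]
\item Restriction to $D$ identifies $C(K_\fA)$ with the closed linear span
of $\{\chi_A\colon A\in\fA\}$ in $l_\infty(D)$, and the natural copy of
$c_0$ with $c_0(D)$.
\item A set $C\sub K_\fA^*$ is dense in $K_\fA^*$ if and only if every
infinite $A\in\fA$ belongs to some $p\in C$.
\item A $G_\delta$ point of a compact space has a countable local base.
\end{enumerate}

\section{Grothendieck spaces and the measure algebra}\label{sec:3}

For a compact space $L$, let $\cM(L)=C(L)^*$ be the space of signed Radon
measures on $L$. We write $\mu(f)=\int_L f\,{\rm d}\mu$, and $f\mu$ for the
measure with density $f$ with respect to $\mu$. The space $C(L)$ is
\emph{Grothendieck} if weak$^*$ null sequences in $\cM(L)$ are weakly null.

\begin{thm}\label{3:1}
Let $\gamma\omega$ be a smooth compactification with remainder $L$.
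If $C(L)$ is Grothendieck then $L$ is separable.
\end{thm}

The hypothesis enters through a well-known lemma. Its proof uses Schur's
theorem that weakly null sequences in $l_1$ are norm null, see \cite{Di84}.

\begin{lemma}\label{3:2}
Let $C(L)$ be Grothendieck and let $U_k\sub L$ be pairwise disjoint Borel
sets. Then $|\sigma_k|(U_k)\to0$ for every weak$^*$ null sequence
$(\sigma_k)_k$ in $\cM(L)$.
\end{lemma}

\begin{proof}
Choose Borel sets $B_k\sub U_k$ with $|\sigma_k|(U_k)\le 2|\sigma_k(B_k)|$.
The bounded operator $\sigma\mapsto(\sigma(B_j))_j$ from $\cM(L)$ to $l_1$
sends the weakly null sequence $(\sigma_k)_k$ to a norm null sequence.
In particular, $\sigma_k(B_k)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{3:1}]
Let $P$ be a projection onto the natural copy of $c_0$. Then $f-Pf$ depends
only on $f|L$, so by the Tietze theorem the formula $\nu_n(f)=(f-Pf)(n)$
defines measures $\nu_n\in\cM(L)$. They satisfy
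\begin{equation}\label{eq:3}
\nu_n(f)-f(n)\to0\quad\mbox{for every } f\in C(\gamma\omega).
\end{equation}

Suppose that $L$ is not separable. The set $C$ of points at which some
$\nu_n$ has nonzero mass is countable, so $L\sm\overline C$ is infinite.
Hence it contains pairwise disjoint nonempty sets $U_k$, $k\in\omega$, that
are open in $L$. Given $k$, take a continuous
$g\colon\gamma\omega\to[0,1]$ which vanishes on $L\sm U_k$ and equals $1$ at
a point of $U_k$. As $g(n)>3/4$ infinitely often, \eqref{eq:3} gives
$|\nu_n|(U_k)\ge\nu_n(g)>1/2$ for infinitely many $n$. We can therefore
choose $n_0<n_1<\ldots$ so that the measures $\mu_k=\nu_{n_k}$ satisfy
$|\mu_k|(U_k)>1/2$.

The Radon measure $\mu_k$ has no point masses in $U_k$, so it is nonatomic
there. Cutting each part of a Hahn decomposition of $U_k$ into two pieces of
equal measure, we get a Borel function $h_k$ with $|h_k|=\chi_{U_k}$ and
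$\mu_k(h_k)=0$.

Fix $f\in C(\gamma\omega)$ and put $\sigma_k=(f-f(n_k))\mu_k$. By
\eqref{eq:3}, for every $g\in C(\gamma\omega)$,
\[
\sigma_k(g)=\big(\mu_k(fg)-f(n_k)g(n_k)\big)
-f(n_k)\big(\mu_k(g)-g(n_k)\big)\to0.
\]
Thus $(\sigma_k)_k$ is weak$^*$ null, and Lemma \ref{3:2} yields
\[
|\mu_k(h_kf)|=|\sigma_k(h_k)|\le|\sigma_k|(U_k)\to0.
\]
Since $f$ was arbitrary, $(h_k\mu_k)_k$ is weak$^*$ null as well. This
contradicts Lemma \ref{3:2}, because $|h_k\mu_k|(U_k)=|\mu_k|(U_k)>1/2$.
\end{proof}

\begin{cor}[{\cite[Theorem 5.2]{DP}}]\label{3:3}
If $\growth$ is homeomorphic to the Stone space $S$ of the Lebesgue measure
algebra, then $\gamma\omega$ is not smooth.
\end{cor}

\begin{proof}
The space $C(S)=L_\infty[0,1]$ is Grothendieck \cite{Gr53}. To see that $S$
is not separable, take any $p_n\in S$ and choose $a_n\in p_n$ of measure at
most $2^{-n-2}$. The complement of $\bigvee_n a_n$ is nonzero and lies in no
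$p_n$.
\end{proof}

\section{A large smooth remainder}\label{sec:4}

\begin{thm}\label{4:1}
There is a smooth zerodimensional compactification of $\omega$ whose
remainder is not separable.
\end{thm}

This is \cite[Theorem 6.1]{DP} without the continuum hypothesis, as first
proved in \cite{BI}. The idea of using a tree with growing branching, and
spending one level on each ultrafilter, goes back to Bell \cite{Be80}.
Summability of the proportions removed at successive levels is also what
produces the measures in \cite{BI} and \cite{BZ}.

Let $T$ be the tree of finite sequences $t$ of natural numbers such that
$t(i)<2^{i+1}$ for all $i<|t|$, where $|t|$ is the length of $t$. The levels
of $T$ are finite, and the set $S(t)$ of immediate successors of $t$ has
$2^{|t|+1}$ elements. For $A\sub T$ put
\[
d(A)=\sup_{t\in T}\big|\{s\in S(t)\colon \chi_A(s)\neq\chi_A(t)\}\big|,
\]
and let
\[
\fA=\{A\sub T\colon d(A)<\infty\}.
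\]
We have $d(T\sm A)=d(A)$, $d(A\cup B)\le d(A)+d(B)$ and
$d(\{t\})=2^{|t|+1}$, so $\fA$ is an algebra containing $\fin$.
Theorem \ref{4:1} follows from the next two lemmas.

\begin{lemma}\label{4:2}
The space $K_\fA^*$ is not separable.
\end{lemma}

\begin{proof}
Let $p_n\in K_\fA^*$ for $n\in\omega$. For a fixed $n$, the sets
\[
C(n,i)=\{t\in T\colon |t|>n,\ t(n)=i\},\qquad i<2^{n+1},
\]
satisfy $d(C(n,i))\le1$ and partition a cofinite subset of $T$. Hence
$C(n,i_n)\in p_n$ for some $i_n$. Let $A=T\sm\bigcup_n C(n,i_n)$.

A node in $A$ has exactly one immediate successor outside $A$, and a node
outside $A$ has none in $A$. So $d(A)=1$, and $A$ is infinite because it
contains the root and has no maximal node. As $A$ belongs to no $p_n$, the
set $\{p_n\colon n\in\omega\}$ is not dense.
\end{proof}

\begin{lemma}\label{4:3}
The compactification $K_\fA$ is smooth.
\end{lemma}

\begin{proof}
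Define a norm-one operator $M$ on $l_\infty(T)$ by
\[
Mf(t)=\frac1{|S(t)|}\sum_{s\in S(t)}f(s).
\]
Let $f=\chi_A$ with $A\in\fA$. Then $|(f-Mf)(t)|\le d(A)2^{-|t|-1}$ for all
$t$. For any $g$, the number $M^jg(t)$ is an average of values of $g$ at
nodes of length $|t|+j$. Therefore
\begin{equation}\label{eq:4}
|(M^jf-M^{j+1}f)(t)|\le d(A)\,2^{-|t|-j-1}.
\end{equation}
So the functions $M^jf-M^{j+1}f$ lie in $c_0(T)$ and their norms are
summable. It follows that
\[
Pf=\lim_k\,(f-M^kf)
\]
exists in norm and belongs to $c_0(T)$. Since $\|I-M^k\|\le2$ for all $k$,
the same holds for every $f$ in the closed linear span of the functions
$\chi_A$. This defines an operator $P\colon C(K_\fA)\to c_0(T)$ of norm at
most $2$.

If $f$ has finite support, then $M^kf=0$ for large $k$, and so $Pf=f$.
By continuity $P$ is the identity on $c_0(T)$.
\end{proof}

The splitting $f=(f-Pf)+Pf$ is the familiar decomposition into a harmonic
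function and a potential, here for the random walk that moves to a uniformly
chosen successor. We note two by-products.

\begin{remark}
The operator $E=I-P=\lim_kM^k$ is positive and fixes the constants. Take
numbers $w_t>0$ with $\sum_t w_t=1$. Then
$\mu(A)=\sum_t w_t\,E\chi_A(t)$ is a finitely additive probability on $\fA$
vanishing on $\fin$. It is positive on each infinite $A\in\fA$, since
$E\chi_A-\chi_A\in c_0(T)$. So $K_\fA^*$ is a nonseparable remainder with
a strictly positive measure, as in \cite{BI} and \cite{BZ}.
\end{remark}

\begin{remark}
The same proof shows that Bell's original algebra, described in
\cite[Section 5]{BZ}, already gives a smooth compactification. In his tree
a node of length $n$ has $n+2$ immediate successors. Consider the sets $A$
for which there is $m$ such that each level has at most $m$ nodes separated
by $A$ from their immediate predecessors. They form an algebra containing
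$\fin$ and Bell's generators, the latter being unions of cones with at most
one vertex on each level. For such $A$, \eqref{eq:4} holds with right-hand
side $m2^{-j}/(|t|+2)$, which is enough.
\end{remark}

\section{Small but not smooth}\label{sec:5}

\begin{thm}\label{5:1}
There is a first-countable zerodimensional compactification of $\omega$
which has a separable remainder and is not smooth.
\end{thm}

This is \cite[Theorem 7.1]{DP}. As in \cite{MP} and \cite{KP}, we use an
almost increasing family of sets. The device of altering each initial
segment along a convergent sequence appears in \cite{KP}, in a construction
credited there to Marciszewski.

For $x\in\er$ and $n\ge1$ let $q_n(x)=(\lfloor nx\rfloor+1)/n$, so that
$x<q_n(x)\le x+1/n$. Given $Z\sub\er$, define
\[
A_x=\begin{cases}
\{q\in\qu\colon q\le x\}\cup\{q_n(x)\colon n\ge1\} & \mbox{if } x\in Z,\\
\{q\in\qu\colon q\le x\} & \mbox{if } x\notin Z,
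\end{cases}
\]
and put $A_{-\infty}=\emptyset$, $A_\infty=\qu$. Since $q_n(x)\to x$, we have
\begin{equation}\label{eq:5}
A_x\sub^*A_y\ \mbox{ and }\ A_y\sm A_x\mbox{ is infinite}
\quad\mbox{for } -\infty\le x<y\le\infty.
\end{equation}
Let $\fA(Z)\sub P(\qu)$ be the algebra generated by $\fin$ and the sets $A_x$.

\begin{lemma}\label{5:2}
For every $Z$, the space $K_{\fA(Z)}$ is first-countable and its remainder
is separable.
\end{lemma}

\begin{proof}
By \eqref{eq:5}, every element of $\fA(Z)$ is, up to a finite set, a finite
union of sets $A_y\sm A_x$ with $x<y$. For $r\in\qu$, any finitely many of
the sets $A_y\sm A_x$ with $x<r<y$ have infinite intersection, so some
$p_r\in K_{\fA(Z)}^*$ contains all of these sets. Each infinite element of
$\fA(Z)$ then belongs to some $p_r$, which proves separability.

Now take $p\in K_{\fA(Z)}^*$ and let
$z=\inf\{x\colon A_x\in p\}\in[-\infty,\infty]$. Then $A_x\notin p$ for
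$x<z$ and $A_x\in p$ for $x>z$. Suppose that an ultrafilter $p'$ agrees with
$p$ on the countable family $\fin\cup\{A_x\colon x\in\qu\cup\{z\}\}$.
For $x\neq z$, inserting a rational between $x$ and $z$ and using
\eqref{eq:5}, we see that $p'$ agrees with $p$ on $A_x$. Hence $p'=p$, and
$p$ is a $G_\delta$ point. All points outside the remainder are isolated.
\end{proof}

\begin{lemma}\label{5:3}
If $K_{\fA(Z)}$ is smooth then $Z$ is a Borel set.
\end{lemma}

\begin{proof}
Let $P$ be a projection of $C(K_{\fA(Z)})$ onto $c_0(\qu)$ and let $E=I-P$.
For $q\in\qu$ define $F_q\colon\er\to\er$ by $F_q(x)=(E\chi_{A_x})(q)$.

Take reals $x_0<\ldots<x_m$ and signs $\eps_i=\pm1$. By \eqref{eq:5}, the
function $u=\sum_{i=1}^m\eps_i(\chi_{A_{x_i}}-\chi_{A_{x_{i-1}}})$ satisfies
$|u|\le1$ outside a finite set. As $E$ vanishes on finitely supported
functions,
\[
\sum_{i=1}^m\eps_i\big(F_q(x_i)-F_q(x_{i-1})\big)=(Eu)(q)\le\|E\|.
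\]
Thus $F_q$ has bounded variation, and so it is Borel. The function
$G_n(x)=F_{q_n(x)}(x)$ is Borel too, since it equals $F_{(k+1)/n}$ on
$[k/n,(k+1)/n)$ for each integer $k$.

Fix $x\in\er$. The sequence $(q_n(x))_n$ takes each value only finitely many
times, so the function $P\chi_{A_x}\in c_0(\qu)$ tends to $0$ along it.
Moreover, $q_n(x)\in A_x$ if and only if $x\in Z$. Hence
\[
G_n(x)=\chi_Z(x)-(P\chi_{A_x})(q_n(x))\to\chi_Z(x),
\]
and $\chi_Z$ is a pointwise limit of Borel functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{5:1}]
Apply Lemmas \ref{5:2} and \ref{5:3} to any non-Borel set $Z\sub\er$.
\end{proof}

\begin{remark}
One can also take the explicit set $Z=\qu+C$, where $C$ is the ternary
Cantor set. Indeed, each $G_n$ above has only countably many
discontinuities. Smoothness would therefore make $\chi_Z$ a pointwise limit
of continuous functions on a co-countable, hence completely metrizable, set
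$Y\sub\er$. By Baire's theorem $\chi_Z|Y$ would have a point of continuity.
It has none, because both $Z$ and $\er\sm Z$ are uncountable in every
nonempty open interval.
\end{remark}

Finally, the construction gives \cite[Corollary 4.4]{DP} directly.

\begin{cor}
A smooth and a non-smooth compactification of $\omega$ can have homeomorphic
remainders.
\end{cor}

\begin{proof}
By \eqref{eq:5}, the algebra $\fA(Z)/\fin$ is isomorphic to the algebra
generated by the half-lines $(-\infty,x]$ in $\er$, whatever $Z$ is. So it
suffices to check that $Z=\emptyset$ gives a smooth compactification.
In that case the formula $Ef(q)=\lim_{r\uparrow q}f(r)$ fixes every
$\chi_{A_x}$, annihilates the finitely supported functions, and does not
increase the norm on their joint linear span. That span is dense in
$C(K_{\fA(\emptyset)})$, so $I-E$ extends to a projection onto $c_0(\qu)$.
\end{proof}

\end{document}
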